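\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\mathrm{id}}

\title[Closedness of hybrid classes]{Closedness of hybrid classes of generalized polynomial-like mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hybrid class, Markov partition, amalgamation, quasiconformal surgery}
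\subjclass[2020]{Primary 37F20; Secondary 37F31, 37B10}

\begin{document}
\begin{abstract}
We determine which hybrid classes of generalized polynomial-like mappings are submanifolds. Every class is locally a countable union of complex submanifolds whose codimension is the criticality. If no critical point is mobile, in a combinatorial sense, then the entire class is an embedded submanifold, closed among the maps of the same criticality. Otherwise it is nowhere locally closed. This answers a question of Lin, Shen and Wang.
\end{abstract}
\maketitle

\section{Introduction}
Hybrid equivalence was introduced by Douady and Hubbard~\cite{DH} together with polynomial-like mappings. In renormalization theory, hybrid classes serve as stable manifolds, so one needs to know how they sit in the space of all maps.

Lyubich~\cite{L} proved that hybrid classes of quadratic-like maps with connected Julia set are submanifolds of codimension one. Results of this kind in other settings appear in~\cite{ALM,Sm,CvS}. Recently Lin, Shen and Wang~\cite{LSW} treated all generalized polynomial-like mappings. Their theorem describes one connected component of a local hybrid class. The purpose of this paper is to describe the entire class.

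We work in the setting of~\cite{LSW}. A \emph{generalized polynomial-like mapping (GPL)} is a holomorphic map $f:U\to V$ with the following properties:
\begin{itemize}
\item $U\Subset V$ are non-empty finite unions of Jordan disks with analytic boundaries and disjoint closures, and $U$ meets every component of $V$;
\item $f$ maps each component of $U$ properly onto a component of $V$, and continues analytically across $\partial U$ without critical points there.
\end{itemize}
Put $V^k=f^{-k}(V)$. The components of $V^k$ are the \emph{pieces of depth $k$}, and $K(f)=\bigcap_kV^k$ is the filled Julia set. The \emph{criticality} $d(f)$ is the number of zeros of $f'$ in $K(f)$, with multiplicity. We call $f$ \emph{non-escaping} if all its critical points lie in $K(f)$. A component of $K(f)$ is \emph{critical} if it contains a critical point, and \emph{wandering} if it is not preperiodic. A \emph{hybrid conjugacy} from $f$ to $g$ is a quasiconformal (qc) map $\varphi$ which sends $K(f)$ onto $K(g)$, conjugates $f$ to $g$ near $K(f)$, and satisfies $\bar\partial\varphi=0$ a.e.\ on $K(f)$.

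For a bounded open set $W\subset\C$, let $\cB_W$ be the space of functions continuous on $\overline W$ and holomorphic in $W$, with the supremum norm. Let $\cQ_W$ consist of those $f\in\cB_W$ for which the set of points never leaving $\overline W$ lies in $W$, meets every component of $W$, and is the filled Julia set of a GPL restriction of $f$. This is an open subset of $\cB_W$ \cite[Proposition 1.1]{LSW}. The restriction can be chosen non-escaping, and we then call it a \emph{representative} of $f$. We write
$$\cH(f)=\{g\in\cQ_W: g\text{ is hybrid conjugate to }f\}.$$

Let $\cV$ be a small neighborhood of $f$, and let $g\in\cV$ satisfy $d(g)=d(f)$. The main theorem of~\cite{LSW} states that the component of $\cH(g)\cap\cV$ containing $g$ is a closed complex submanifold of $\cV$ of codimension $d(f)$. Its authors point out that there may be infinitely many components, and ask whether their union is closed in $\cV$. Our first result holds for every map.

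\begin{theorem}\label{thm:countable}
Each $f\in\cQ_W$ has a neighborhood $\cV$ such that for every $g\in\cV$ with $d(g)=d(f)$, the set $\cH(g)\cap\cV$ is a disjoint union of at most countably many embedded complex submanifolds of codimension $d(f)$, each closed in $\cV$.
\end{theorem}

Whether these submanifolds accumulate on one another is decided by the combinatorics of the critical orbits. For a clopen set $a\subset K(f)$ and $y\in K(f)$, let $\nu_a(y)$ be the number of preimages of $y$ in $a$, with multiplicity. A finite clopen partition of $K(f)$ is \emph{regular} if for any two atoms $a,b$, the function $\nu_a$ has a constant value $M(a,b)$ on $b$. If $M(a,b)=M(a,b')$ for all atoms $a$, then replacing $b$ and $b'$ by $b\cup b'$ gives another regular partition. We call this operation a \emph{merge}.

The pieces of depth $k$ of a representative define a regular partition $\cU_k$. A \emph{Markov partition} is one obtained from some $\cU_k$ by finitely many merges. This notion is independent of the representative and invariant under conjugacy (Lemma~\ref{lem:markov}). If $(a_n)_{n\ge0}$ is the itinerary of a point with respect to a Markov partition, we call $M(a_n,a_{n+1})$ the \emph{multiplicity} of step $n$. The step is \emph{simple} if this number is $1$, and \emph{multiple} otherwise.

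\begin{definition}
A critical point $c\in K(f)$ is \emph{mobile} if one of the following holds:
\begin{itemize}
\item[(M1)] $c$ lies in a wandering component of $K(f)$, and its orbit accumulates on a critical component;
\item[(M2)] for some Markov partition, the itinerary of $c$ is not eventually periodic and has infinitely many multiple steps.
\end{itemize}
\end{definition}

Our main theorem is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $f\in\cQ_W$.
\begin{enumerate}
\item If $f$ has no mobile critical point, then $\cH(f)$ is an embedded complex submanifold of $\cB_W$ of codimension $d(f)$, and it is closed in the open set $\{g\in\cQ_W:d(g)\le d(f)\}$.
\item If $f$ has a mobile critical point, then for every open set $\mathcal O$ meeting $\cH(f)$, the set $\cH(f)\cap\mathcal O$ is not closed in $\mathcal O$. In particular, $\cH(f)$ is not an embedded submanifold near any of its points.
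\end{enumerate}
\end{theorem}

One cannot ask for closedness in all of $\cQ_W$ in (1), as the maps $z^2+c$ with $c\downarrow1/4$ show. Here are some cases in which the criterion is easy to apply.

\begin{corollary}\label{cor:main}
Alternative {\rm(1)} holds if every critical component of $K(f)$ is preperiodic. Alternative {\rm(2)} holds if a recurrent critical point lies in a wandering component. It also holds if $f$ has a representative $f:U\to V$ with $V$ connected and a critical point whose itinerary through the components of $U$ is not eventually periodic.
\end{corollary}

So the question of~\cite{LSW} has a negative answer in general, already when $d(f)=1$. For non-recurrent critical points in wandering components both alternatives occur; see \S\ref{subsec:examples}.

The closest precedent for (2) is found among cubic polynomials. Their twisting deformations were studied by Branner and Hubbard~\cite{BH,Br}, and for special combinatorics they give rise to solenoids; see also~\cite{DP}. Those deformations conjugate the polynomials on the whole plane. A conjugacy near the Julia set has much more freedom, because it may exchange two small pieces with the same image. Such exchanges are modeled on the simple automorphisms of one-sided shifts~\cite{BFK}, whose link with polynomials was found in~\cite{BDK}. Our merges are the amalgamations of Williams~\cite{W}.

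The strategy is as follows. From~\cite{LSW} we take marked hybrid classes, and the idea of describing them by the mating construction of~\cite{DH}. We need uniform control of these classes under perturbation, and we obtain it by writing each of them as the zero set of a map to $\C^{d(f)}$. The codimension comes from an index computation, so the main theorem of~\cite{LSW} is not used. If no critical point is mobile, a confluence argument for merges leaves only finitely many possibilities for the critical itineraries in a hybrid class. If a critical point is mobile, an exchange far along its orbit produces a hybrid conjugate map in a different marked class. The rigidity theorem of Peng and Tan~\cite{PT} forces these maps to converge to $f$.

In \S\ref{sec:marked} we study marked classes and prove Theorem~\ref{thm:countable}. Markov partitions are treated in \S\ref{sec:markov} and rigidity in \S\ref{sec:rigidity}. The two parts of Theorem~\ref{thm:main} are proved in \S\ref{sec:closed} and \S\ref{sec:mobile}.

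\section{Marked hybrid classes}\label{sec:marked}
In this section we prove Theorem~\ref{thm:countable}. A qc map of $\C$ is called \emph{principal} if it is conformal near infinity and equals $z+O(1/z)$ there. We shall often use Rickman's lemma \cite[Chapter I, Lemma 2]{DH}: if an embedding is qc off a compact set $X$, and agrees on $X$ with a qc map defined near $X$, then it is qc, and the two maps have the same derivatives a.e.\ on $X$.

Fix $f\in\cQ_W$ and put $d=d(f)$. Take a representative $f:U\to V$ with $\overline V\subset W$; one is obtained from any representative by passing to $V^{k+1}\to V^k$. Let $U'$ be a slightly larger union of disks, with $U\Subset U'\Subset V$ and $f(\overline{U'}\setminus U)\cap\overline{U'}=\emptyset$.

Let $\cN$ be a small ball about $f$ in $\cB_{U'}$. For $u\in\cN$, let $\eta_u$ be the branch of $u^{-1}\circ f$ close to the identity near $\partial U$. Put $h_u=\id+\vartheta\cdot(\eta_u-\id)$, where $\vartheta$ is a fixed smooth cut-off function equal to $1$ near $\partial U$. Then $h_u$ is a diffeomorphism of $\C$ depending holomorphically on $u$, and $u$ is a GPL from $U_u=h_u(U)$ to $V$. Set $h_{g,u}=h_u\circ h_g^{-1}$. There is a fixed collar $A\subset U'$ around $\partial U$, containing all the curves $\partial U_u$, such that for $g,u\in\cN$,
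\begin{equation}\label{eq:collar}
u\circ h_{g,u}=g\ \text{ on }A,\qquad h_{g,u}=\id\ \text{ off }U',\qquad g(A)\cap\overline{U'}=\emptyset .
\end{equation}
If $g\in\cB_W$ is close to $f$, then $K(g)$ lies in a small neighborhood of $K(f)$, so it is the filled Julia set of $g:U_g\to V$. Hence $d(g)\le d$, with equality exactly when this GPL is non-escaping.

Following~\cite{LSW}, the \emph{marked class} $[g]$ is the set of $u\in\cN$ such that $h_{g,u}|_{\C\setminus U_g}$ extends to a hybrid conjugacy from $g$ to $u$ valid on all of $U_g$. These classes partition $\cN$. Given a small ball $\cN_0$ about $f$ in $\cB_V$, let $\cS$ be the set of $g\in\cN_0$ for which $g:U_g\to V$ is non-escaping.

\begin{proposition}\label{prop:plaque}
The balls $\cN,\cN_0$, a $d$-dimensional space $\mathcal E$ of polynomials and a constant $C$ can be chosen so that the following hold for all $g\in\cS$.
\begin{enumerate}
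\item $[g]$ is the zero set of a holomorphic map $\Phi_g:\cN\to\C^d$, and $D\Phi_g(u)|_{\mathcal E}$ is invertible for all $u\in\cN$.
\item $[g]$ contains a map $f+e$ with $e\in\mathcal E$ and $\|e\|_W\le C\|g-f\|_V$.
\end{enumerate}
\end{proposition}

\subsection{Equations for a marked class}
Write $L^2(\partial U)=H_+\oplus H_-$. Here $H_+$ is the Hardy space of $U$, and $H_-$ is the Hardy space of functions on $\C\setminus\overline U$ vanishing at infinity. Let $\Pi$ be the projection onto $H_-$. The pairing $\oint_{\partial U}\phi\gamma\,dz$ identifies $H_+$ with the dual of $H_-$. Define
$$\cL_g:H_-\to H_-,\qquad \cL_g\gamma=\Pi(\gamma\circ g-g'\gamma).$$
This operator depends continuously on $g\in\cN$. Its kernel corresponds to the vertical vectors of~\cite{L,LSW}. The next proof uses Thurston's contraction principle for quadratic differentials; compare~\cite{E}.

\begin{lemma}\label{lem:index}
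$\cL_f$ is surjective and its kernel has dimension $d$.
\end{lemma}
\begin{proof}
Multiplication by $f'$ is an automorphism of $L^2(\partial U)$ which maps $H_+$ into itself. The induced operator on $H_-\cong L^2/H_+$ is surjective, and its kernel $(f')^{-1}H_+/H_+$ has dimension $d$. Since $f(\partial U)$ is disjoint from $\overline U$, the operator $\gamma\mapsto\gamma\circ f$ is compact. So $\cL_f$ is Fredholm of index $d$.

Suppose that $\phi\in H_+$ annihilates the image. Let $q(w)=\sum_{f(z)=w}\phi(z)/f'(z)$. This is the trace of the form $\phi\,dz$, so it is holomorphic on $V$. Changing variables and moving contours, we get $\oint_{\partial U}(\gamma\circ f)\phi\,dz=\oint_{\partial U}\gamma q\,dz$ for all $\gamma\in H_-$. Hence $q=f'\phi$ on $U$. Therefore $q(w)=\sum_{f(z)=w}q(z)/f'(z)^2$, and so $\iint_V|q|\le\iint_U|q|<\infty$. Thus $q$ vanishes on $V\setminus U$, which gives $q=0$ and $\phi=0$.
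\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plaque}]
Let $\Gamma=\ker\cL_f\cong\C^d$ and let $\pi:H_-\to\Gamma$ be a bounded projection. Then $(\cL_f,\pi):H_-\to H_-\times\Gamma$ is an isomorphism.

{\bf Step 1.} For $g\in\cS$ and $u\in\cN$, let $\mu_{g,u}$ be the Beltrami coefficient which equals that of $h_{g,u}$ off $U_g$, is invariant under $g:U_g\to V$, and vanishes on $K(g)$. By (\ref{eq:collar}) it vanishes on $A$ and is $g$-invariant on $U\cup A$. Let $\varphi_{g,u}$ be the principal map with this coefficient, and put
$$\widetilde g=\varphi_{g,u}\circ g\circ\varphi_{g,u}^{-1},\qquad \gamma_{g,u}=\varphi_{g,u}\circ h_{g,u}^{-1}-\id,\qquad \Phi_g(u)=\pi\gamma_{g,u}.$$
If the balls are small, then $\widetilde g$ is holomorphic on a fixed neighborhood of $\overline U$, and $\gamma_{g,u}$ is holomorphic on a fixed neighborhood of $\C\setminus U$. They tend to $f$ and to $0$ as $g,u\to f$. Near $\partial U$, both $\varphi_{g,u}(z)$ and $h_{g,u}^{-1}(z)$ are holomorphic in $(u,z)$. So the maps $\Phi_g$ are holomorphic and uniformly bounded, and $\Phi_g(g)=0$.

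If $u\in[g]$, then the extension of $h_{g,u}$ must be $\varphi_{g,u}$, and so $\Phi_g(u)=0$. Conversely, suppose $\Phi_g(u)=0$ and write $\gamma=\gamma_{g,u}$. On $\partial U$ we have $(\id+\gamma)\circ u=\widetilde g\circ(\id+\gamma)$, that is,
$$\gamma\circ u-a\gamma=\widetilde g-u,\qquad\text{where } a(z)=\int_0^1\widetilde g'(z+t\gamma(z))\,dt .$$
Since $\widetilde g-u\in H_+$ and $a$ is uniformly close to $f'$, the function $\gamma$ is annihilated by $\pi$ and by an operator close to $\cL_f$. So $\gamma=0$. Then $\varphi_{g,u}=h_{g,u}$ off $U_g$ and $\widetilde g=u$, so that $u\in[g]$.

{\bf Step 2.} Let $\gamma\in\ker\cL_g$. The function $v=\gamma\circ g-g'\gamma$ on $\overline{U'}\setminus\overline U$ has boundary values in $H_+$, so it extends to an element of $\cB_{U'}$. The same formula then extends $\gamma$ over $A$. We claim that
\begin{equation}\label{eq:derivative}
D\Phi_g(g)v=-\pi\gamma .
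\end{equation}
Let $\dot h,\dot\mu,\dot\varphi$ be the derivatives of $h_{g,u},\mu_{g,u},\varphi_{g,u}$ along $u=g+tv$ at $t=0$. By (\ref{eq:collar}), $v+g'\dot h=0$ and $\dot h\circ g=0$ on $A$. Hence $\xi=\dot h-\gamma$ satisfies $\xi\circ g=g'\xi$ on $A$. Since $g$ is non-escaping, this equation extends $\xi$ from $\C\setminus U_g$ to a smooth function on $\C\setminus K(g)$, with $\bar\partial\xi=\dot\mu$. Write $V_g^n$ for the union of the pieces of $g$ of depth $n$. The mean value inequality for the inverse branches of $g^n$ gives
$$\oint_{\partial V_g^{n+1}}|\xi||dz|=\oint_{\partial U_g}|\xi(w)|\sum_{g^n(z)=w}\frac{|dw|}{|(g^n)'(z)|^2}\le C'\operatorname{area}(V_g^n\setminus K(g))\longrightarrow0 .$$
By the Cauchy--Pompeiu formula on $\C\setminus V_g^{n+1}$, the function $\xi$ is the Cauchy transform of $\dot\mu$, which is $\dot\varphi$. So $\dot\varphi-\dot h=-\gamma$ on $\partial U$, and (\ref{eq:derivative}) follows.

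{\bf Step 3.} For $g$ near $f$, the operator $(\cL_g,\pi)$ is an isomorphism. So Step 2 provides linear maps $v_g:\Gamma\to\cB_{U'}$ with $D\Phi_g(g)v_g=-\id$. Evaluating on $\partial U'$, we see that $v_g\to v_f$ as $g\to f$ in $\cB_V$. By Mergelyan's theorem, we can approximate $v_f$ by a linear map $P$ from $\Gamma$ into the polynomials. The first two derivatives of $\Phi_g$ are bounded near $f$, uniformly in $g$. So for a close enough approximation and smaller balls,
$$\|D\Phi_g(u)P+\id\|\le1/2\qquad(g\in\cS,\ u\in\cN).$$
This proves (1) with $\mathcal E=P(\Gamma)$. The map $\gamma\mapsto\gamma+\Phi_g(f+P\gamma)$ is $\frac12$-Lipschitz on a fixed ball and moves $0$ by $O(\|g-f\|_V)$. For small $\cN_0$ it has a fixed point, which gives (2).
\end{proof}

\subsection{Conjugacies close to the identity}
\begin{lemma}\label{lem:near}
Let $g:U\to V$ be a non-escaping GPL, let $k\ge1$, and let $O$ be a neighborhood of $R=\overline{V^k}\setminus V^{k+1}$. Let $\theta:O\to\C$ be a qc embedding which commutes with $g$ on $O\cap g^{-1}(O)$. If $\theta$ is sufficiently close to the identity, then $\theta|_R$ extends to a qc embedding of $V^k$ which commutes with $g$ on $V^{k+1}$, is the identity on $K(g)$, and has $\bar\partial\theta=0$ a.e.\ on $K(g)$.
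\end{lemma}
\begin{proof}
The points of $R$ are centers of disks of a fixed radius contained in $V\setminus K(g)$. All inverse branches of the iterates of $g$ are defined on these disks. If $g^j(z)\in R$, define $\theta=g^{-j}\circ\theta\circ g^j$ near $z$, using the branch which sends $g^j(z)$ to $z$. These definitions are consistent, since for $w$ near $\partial V^{k+1}$, the point $\theta(w)$ is the preimage of $\theta(g(w))$ close to $w$. The same construction applied to $\theta^{-1}$ gives a left inverse. So we get a qc embedding of $V^k\setminus K(g)$ into $V\setminus K(g)$. By Koebe's theorem, $|\theta(z)-z|=O(\operatorname{dist}(z,K(g)))$. Rickman's lemma completes the proof.
\end{proof}

We say that $g_n$ converges to $g$ \emph{tamely} if for large $n$ there are hybrid conjugacies from $g$ to $g_n$ which are valid on a fixed neighborhood of $K(g)$ and converge uniformly to the identity there. This notion does not refer to a marking.

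\begin{lemma}\label{lem:tame}
Let $g\in\cS$ and let $g_n\to g$ in $\cN$. The convergence is tame if and only if $g_n\in[g]$ for all large $n$.
\end{lemma}
\begin{proof}
If $g_n\in[g]$, use the conjugacies $\varphi_{g,g_n}$. Conversely, let $\psi_n\to\id$ be hybrid conjugacies valid on a fixed neighborhood of $\overline{V_g^k}$, where $k\ge 1$. For large $n$, finitely many lifts extend $h_{g,g_n}|_{\C\setminus U_g}$ to a qc conjugacy $\phi_n$ on $\C\setminus V_g^{k+2}$, and $\phi_n\to\id$. Apply Lemma~\ref{lem:near} to $\theta=\psi_n^{-1}\circ\phi_n$. The map equal to $\phi_n$ off $V_g^{k+1}$ and to $\psi_n\circ\theta$ on $V_g^k$ is a proper local homeomorphism of $\C$, hence a homeomorphism. It shows that $g_n\in[g]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Let $\cV$ be a small neighborhood of $f$ whose members restrict to members of $\cN_0$. Since $\mathcal E\subset\cB_W$, Proposition~\ref{prop:plaque} shows that the marked classes in $\cH(g)\cap\cV$ are closed submanifolds of $\cV$ of codimension $d$.

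Suppose that there are uncountably many of them. Choose a map $g_\lambda$ in each, and a hybrid conjugacy $\varphi_\lambda$ from $g$ to $g_\lambda$. For some $k$, uncountably many of these conjugacies are valid on $\overline{V_g^k}$. The space $\cB_{U'}\times C(\overline{V_g^k})$ is separable, so one of the pairs $(g_\lambda,\varphi_\lambda)$ is a limit of other pairs $(g_{\lambda_n},\varphi_{\lambda_n})$. The maps $\varphi_{\lambda_n}\circ\varphi_\lambda^{-1}$ show that $g_{\lambda_n}\to g_\lambda$ tamely. This contradicts Lemma~\ref{lem:tame}.
\end{proof}

\section{Markov partitions and critical itineraries}\label{sec:markov}
This section is combinatorial. Its goal is the following finiteness statement.

\begin{proposition}\label{prop:finite}
Let $c\in K(f)$ be a critical point which is not mobile.
\begin{enumerate}
\item There are $n_*\ge0$ and $p\ge1$ such that for every Markov partition, the itinerary of $c$ from time $n_*$ on either is $p$-periodic or has only simple steps.
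\item For each $r$, only finitely many sequences occur as the itinerary of $c$ with respect to a Markov partition with atoms numbered $1,\dots,r$.
\end{enumerate}
\end{proposition}

Write $\cP\preceq\cR$ if $\cR$ refines $\cP$, and $\cP\vee\cR$ for the common refinement. Let $T\cR$ be the partition into common level sets of the functions $\nu_a$, $a\in\cR$. The operation $T$ is monotone, and $\cR$ is regular exactly when $T\cR\preceq\cR$. We say that $\cR$ \emph{reduces} to $\cP$ if $\cP$ is obtained from it by finitely many merges.

\begin{lemma}\label{lem:markov}
A regular partition is Markov if and only if each of its regular refinements reduces to it. There is a Markov partition $\cP_{\min}$ which all others refine, namely $T^j\cU_0$ for large $j$.
\end{lemma}
\begin{proof}
If $T\cR\preceq\cP\preceq\cR$, then $\cR$ reduces to $\cP$. Conversely, these inequalities hold when $\cP$ is a single merge of $\cR$. So a regular refinement $\cR$ of $\cP$ reduces to $\cP$ exactly when iteration of $\cR\mapsto\cP\vee T\cR$ reaches $\cP$. By monotonicity, this property passes from $\cR$ to every regular partition between $\cP$ and $\cR$. Now $T\cU_{k+1}\preceq\cU_k$, and every clopen partition is refined by some $\cU_k$. The first assertion follows.

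The partitions $T^j\cU_0$ are Markov and eventually constant. If $\cU_k$ reduces to $\cP$, then $T^j\cU_0\preceq T^j\cU_k\preceq\cP$ for large $j$.
\end{proof}

In particular, hybrid conjugacies preserve Markov partitions and mobility.

\begin{lemma}\label{lem:edge}
Suppose $T\cR\preceq\cP\preceq\cR$, and let $(a_n)$ be the $\cP$-itinerary of $c$. If step $n$ has the same multiplicity for $\cR$ as for $\cP$, then $a_n\cap f^{-1}(a_{n+1})$ lies in one atom of $\cR$.
\end{lemma}
\begin{proof}
Let $b$ be the atom of $\cR$ containing $f^n(c)$. The function $\nu_{a_n\setminus b}$ is constant on $a_{n+1}$ and vanishes at $f^{n+1}(c)$.
\end{proof}

A simple step stays simple under refinement. So Lemma~\ref{lem:edge} and induction give:
\begin{itemize}
\item[($*$)] If $\cR$ reduces to $\cP$ by $s$ merges, and all steps from time $n_1$ on are simple for $\cP$, then for $n\ge n_1$ the $\cR$-atom of $f^n(c)$ is a function of $(a_n,\dots,a_{n+s})$.
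\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Both statements are clear if the component of $c$ is preperiodic, so assume that it wanders. Put $c_n=f^n(c)$. For large $n$ this point is not critical, and step $n$ is multiple exactly when the atom of $c_n$ contains another preimage of $c_{n+1}$.

Call a Markov partition \emph{periodic} if the itinerary of $c$ is eventually periodic, and \emph{aperiodic} otherwise. A Markov partition is aperiodic if and only if all late steps are simple. One implication is the failure of (M2). For the other, suppose that the itinerary is $p$-periodic with simple steps from time $n_1$ on. By ($*$), the points $c_{n_1}$ and $c_{n_1+p}$ lie in the same piece at every depth, which is impossible.

Since (M1) fails, the late orbit of $c$ avoids the critical pieces of some depth. So $\cU_k$ is aperiodic for large $k$. If $\cP_{\min}$ is aperiodic, then the proposition follows from ($*$), because a Markov partition with $r$ atoms reduces to $\cP_{\min}$ by fewer than $r$ merges. Assume from now on that $\cP_{\min}$ is periodic.

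An \emph{exit} is a single merge $\cR\to\cR'$, of atoms $a$ and $b$ say, with $\cR$ aperiodic and $\cR'$ periodic. Let $n_0$ and $p$ be the least preperiod and period of the $\cR'$-itinerary. Let $I$ be the set of $n\ge n_0$ for which step $n$ is multiple for $\cR'$. For large $n\in I$ we have $c_n\in a\cup b$, as the step is simple for $\cR$. By periodicity this holds for all $n\in I$. The \emph{signature} of the exit consists of $n_0$, $p$, $I$ and the unordered partition of $I$ according to whether $c_n\in a$ or $c_n\in b$.

{\bf Claim.} All exits have the same signature.

Any two Markov partitions are reductions of a common $\cU_k$. So it suffices to show that all exits which can be reached from a given aperiodic $\cR$ have the same signature. At least one can be reached, since $\cR$ reduces to $\cP_{\min}$. We use induction on the number of atoms.

Let $\cR_1,\cR_2$ be distinct single merges of $\cR$, and let $\cR_{12}$ be the result of performing both. Since $\cR_1\vee\cR_2=\cR$, at most one single merge of $\cR$ is periodic. Also, any two atoms of $\cR$ inside one atom of $\cR_{12}$ can be merged. Hence two points in one atom of $\cR_{12}$ lie in one atom of some single merge of $\cR$.

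Suppose that no single merge of $\cR$ is periodic. Then all late steps are simple for $\cR_{12}$, so it is aperiodic. Thus a common exit can be reached from $\cR_1$ and $\cR_2$, and the induction hypothesis applies.

Suppose instead that $\cR_1$ is periodic, and is obtained by merging $a$ and $b$. Then $\cR_2\to\cR_{12}$ is an exit. All single merges other than $\cR_1$ are aperiodic, so late steps have the same multiplicity for $\cR_{12}$ as for $\cR_1$. Let $(e_n)$ be the $\cR_{12}$-itinerary, with least preperiod $n_0$. By Lemma~\ref{lem:edge}, the set $e_n\cap f^{-1}(e_{n+1})$ lies in one atom of $\cR_1$ for large $n$, hence for all $n\ge n_0$. Therefore $\cR_1$ and $\cR_{12}$ have the same $n_0$, $p$ and $I$. Since $\cR_2$ separates $a$ from $b$, the exits $\cR\to\cR_1$ and $\cR_2\to\cR_{12}$ have the same signature. The induction hypothesis for $\cR_2$ completes the proof of the claim.

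Define the \emph{type} of $n\ge n_0$ to be its residue modulo $p$ together with the part of $I$, if any, which contains it. For any exit $\cR\to\cR'$, the $\cR$-atom of $c_n$ depends only on the type of $n$. This holds by definition if $n\in I$, and by Lemma~\ref{lem:edge} if $n\notin I$. Since $T\cR\preceq\cR'$, the $\cR$-multiplicity of step $n$ also depends only on the type. Choose $n_*\ge n_0$ beyond all occurrences of the types that occur finitely often. Then all steps from time $n_*$ on are simple for $\cR$, for every exit.

Let $\cP$ be a Markov partition with $r$ atoms. If it is periodic, then a sequence of merges from a deep $\cU_k$ to $\cP$ contains an exit. So its itinerary is $p$-periodic from time $n_0$ on. If it is aperiodic, then it reduces by fewer than $r$ merges to the first term of an exit. So its steps from time $n_*$ on are simple, and by ($*$) its $n$th symbol is a function of the types of $n,\dots,n+r$ for $n\ge n_*$. Both statements follow.
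\end{proof}

\section{Rigidity relative to the periodic critical components}\label{sec:rigidity}
Let $f:U\to V$ be a non-escaping GPL and $K=K(f)$. Consider the critical components which are eventually mapped to a periodic critical component. Let $L=L(f)$ be the union of their forward orbits. It is a finite, possibly empty, union of components of $K$.

We call $f:U\to V$ \emph{adapted} if each component of $V$ contains at most one component of $K$ which is critical or lies in $L$. This can be arranged by passing to $V^{k+1}\to V^k$, and we assume it in this section. Let $U_L$ and $V_L$ be the unions of the components of $U$ and $V$ which meet $L$. Then $f$ maps each annulus of $U_L\setminus L$ as a covering onto an annulus of $V_L\setminus L$, and $L$ is the set of points which never leave $U_L$.

Let $g:\widetilde U\to\widetilde V$ be a GPL, and let $H$ be an embedding which maps $\C\setminus U$ and $\C\setminus V$ onto $\C\setminus\widetilde U$ and $\C\setminus\widetilde V$. We call $H$ \emph{compatible with $g$} if there is a qc map $\beta$ of $\C$ such that
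\begin{equation}\label{eq:beta}
\beta=H\ \text{ off }U,\qquad\beta\circ f=g\circ\beta\ \text{ on }U_L,\qquad\bar\partial\beta=0\ \text{ a.e.\ on }L .
\end{equation}
Put $V^\infty=K$. For $2\le N\le\infty$, let $\cT_N$ be the set of univalent maps $\phi(z)=z+O(1/z)$ on $\C\setminus\overline{V^N}$ which are compatible with some GPL $g$ satisfying $\phi\circ f=g\circ\phi$ on $U\setminus\overline{V^N}$.

\begin{proposition}\label{prop:rigidity}
\begin{enumerate}
\item Let $g$ be a non-escaping GPL. Every qc conjugacy $H:\C\setminus K\to\C\setminus K(g)$ which is compatible with $g$ extends to a hybrid conjugacy.
\item If $\phi_N\in\cT_N$ and $N\to\infty$, then $\phi_N\to\id$ locally uniformly on $\C\setminus K$.
\end{enumerate}
\end{proposition}

We deduce this from the following result, which is Theorems 2.2 and 2.3(b) in the arXiv version of~\cite{PT}.

\begin{theorem}[Peng--Tan]\label{thm:PT}
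Let $f:U\to V$ and $g:\widetilde U\to\widetilde V$ be non-escaping GPLs with at most one critical component in each component of the range. Every component of $K(f)$ with non-empty interior is preperiodic. Let $H:V\setminus K(f)\to\widetilde V\setminus K(g)$ be a qc conjugacy. Assume that for each critical component $J$ eventually mapped to a periodic critical component, the maps $H|_{\partial Q}$ have uniformly qc extensions to the pieces $Q\supset J$. Then $H$ extends to a qc map $V\to\widetilde V$.
\end{theorem}

We also need a form of the gluing argument of \cite[Chapter I]{DH}. Let $\mathcal G$ be the group of germs along $L$ of qc maps $\theta:O\setminus L\to O'\setminus L$, where $O,O'$ are neighborhoods of $L$, which commute with $f$ and preserve the end at each component of $L$.

\begin{lemma}\label{lem:glue}
There is a homomorphism $\omega$ from $\mathcal G$ to a finite group with the following properties.
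\begin{enumerate}
\item If $\theta\in\ker\omega$, then $\theta$ extended by the identity on $L$ is qc, and $\bar\partial\theta=0$ a.e.\ on $L$.
\item Let $\sigma$ be a homeomorphism supported in finitely many disjoint closed disks in $V\setminus L$. Let $\theta$ be a qc self-map of $V_L\setminus L$, equal to the identity off $U$, with $\sigma\circ f\circ\theta=\theta\circ f$ on $U_L\setminus L$. Then $\theta\in\ker\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L_1,\dots,L_s$ be the components of $L$, and let $f$ map $L_i$ to $L_{i'}$ with degree $D_i$. Fix a lift $\widehat f$ of $f|_{U_L\setminus L}$ to the universal covers of the annuli of $V_L\setminus L$. For a lift $\widehat\theta$ of $\theta$, the maps $\widehat\theta\circ\widehat f$ and $\widehat f\circ\widehat\theta$ differ by a deck transformation on each cover. This defines a vector in $\mathbb Z^s$, which is additive under composition. Changing $\widehat\theta$ by deck transformations $(t_i)$ changes the vector by $(t_{i'}-D_it_i)$. The product of the $D_i$ along each cycle is at least $2$. So this endomorphism of $\mathbb Z^s$ is injective, and its cokernel is finite. Let $\omega(\theta)$ be the class of the vector in the cokernel.

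If $\omega(\theta)=0$, then some lift $\widehat\theta$ commutes with $\widehat f$. The hyperbolic distance from $z$ to $\widehat\theta(z)$ is bounded over a compact fundamental domain, and $\widehat f^{-1}$ does not increase it. So it is bounded near $L$. Hence $|\theta(z)-z|\to0$ as $z\to L$, and (1) follows from Rickman's lemma.

For (2), take the lift $\widehat\theta$ which is the identity over $V_L\setminus U$, and the lift $\widehat\sigma$ which is the identity off the disks. The relation $\widehat\sigma\circ\widehat f\circ\widehat\theta=\widehat\theta\circ\widehat f$ holds over $\partial U_L$, hence everywhere. Near $L$ it says that $\widehat\theta$ commutes with $\widehat f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigidity}]
{\bf Step 1.} We show that $H$ as in (1) extends to a qc conjugacy with $\bar\partial H=0$ a.e.\ on $L^*=\bigcup_nf^{-n}(L)$.

The map $H$ matches the pieces of $f$ and $g$, with their degrees. So $g$ also has at most one critical component in each component of its range. Take $\beta$ as in (\ref{eq:beta}). By uniqueness of lifts, $\beta=H$ on all the sets $(f|_{U_L})^{-n}(V_L\setminus U)$. In particular, the two maps agree on the boundary of every piece meeting $L$. So Theorem~\ref{thm:PT} gives a qc extension of $H$, and it agrees with $\beta$ on $\partial L$ by continuity.

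Redefine $H$ to be $\beta$ on $L$. Every other component $J$ of $L^*$ is non-critical. Once $f(J)$ has been treated, redefine $H$ on $J$ as $g^{-1}\circ H\circ f$, with the inverse branch that leaves $H|_{\partial J}$ unchanged. By Rickman's lemma, these changes do not increase the dilatation. So they converge to a qc map with $\bar\partial H=0$ a.e.\ on $L^*$. A cycle of non-critical components consists of points by the Schwarz lemma, so Theorem~\ref{thm:PT} gives $\operatorname{int}K\subset L^*$. Hence the new map is a conjugacy on $U$.

{\bf Step 2.} For $\phi\in\cT_N$, the map $\beta$ can be chosen $C_0$-qc, with $C_0$ depending only on $f$.

Indeed, the normalized univalent maps of $\C\setminus\overline{V^2}$ form a compact family. So $\phi|_{\C\setminus U}$ has a $C_0$-qc extension $\beta'$ to $\C$. Extend $\beta^{-1}\circ\beta'$ from $V_L\setminus U_L$, by lifting, to a self-map $\theta$ of $V_L\setminus L$ commuting with $f$. By Lemma~\ref{lem:glue} with $\sigma=\id$, it extends by the identity on $L$. The map equal to $\beta\circ\theta$ on $V_L$ and to $\beta'$ elsewhere satisfies (\ref{eq:beta}) and is $C_0$-qc.

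{\bf Step 3.} If $\phi_i\in\cT_{N_i}$ and $N_i\to\infty$, where $N_i=\infty$ is allowed, then a subsequence converges to an element of $\cT_\infty$.

We may assume that $\phi_i\to\phi$ on $\C\setminus K$ and, by Step 2, that $\beta_i\to\beta$. Let $\widetilde V^k$ be the union of the disks bounded by $\phi(\partial V^k)$. The corresponding GPLs $g_i$ converge near $\partial\widetilde V^1$, hence inside, to a map $g$ with $\phi\circ f=g\circ\phi$ on $U\setminus K$. By the argument principle, $g:\widetilde V^1\to\widetilde V^0$ is a GPL with $g^{-1}(\widetilde V^k)=\widetilde V^{k+1}$. So $\phi(\C\setminus K)=\C\setminus K(g)$, and $g$ is non-escaping. The conditions (\ref{eq:beta}) pass to the limit, the last one because $\bar\partial\beta_i\to\bar\partial\beta$ weakly in $L^2_{\rm loc}$.

{\bf Step 4.} We show that $\cT_\infty=\{\id\}$, using the familiar principle that a compact family of qc deformations is trivial. Together with Step 3, this proves (2).

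Fix $z_0\notin K$. By Step 3, $|\phi(z_0)-z_0|$ attains its maximum over $\cT_\infty$ at some $\phi_*$. By Step 1, $\phi_*$ extends to a principal map whose Beltrami coefficient $\mu$ is invariant and vanishes off $K\setminus L$. For $|t|\,\|\mu\|_\infty<1$, the principal map $\phi^t$ with coefficient $t\mu$ belongs to $\cT_\infty$, with $\beta=\phi^t$. The holomorphic function $t\mapsto\phi^t(z_0)-z_0$ has maximal modulus at the interior point $t=1$, and vanishes at $t=0$. So it is identically zero.

{\bf Step 5.} Let $\mu$ be the restriction to $K$ of the Beltrami coefficient of the extension in Step 1. The principal map with coefficient $\mu$ belongs to $\cT_\infty$. So it is the identity on the closure of $\C\setminus K$, and $\mu=0$ a.e.\ on $\partial K$. Since $\operatorname{int}K\subset L^*$, this proves (1).
\end{proof}

\section{Hybrid classes without mobile critical points}\label{sec:closed}
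The first part of Theorem~\ref{thm:main} is a consequence of the following proposition.

\begin{proposition}\label{prop:closed}
Suppose that $f_0\in\cQ_W$ has no mobile critical point. If $g_n\in\cH(f_0)$ converges to $f\in\cQ_W$ and $d(f)=d(f_0)$, then a subsequence converges tamely. In particular, $f\in\cH(f_0)$.
\end{proposition}
\begin{proof}
Let $\varphi_n$ be a hybrid conjugacy from $f_0$ to $g_n$. Use the notation of \S\ref{sec:marked} for a representative of $f$, so that $g_n\in\cS$ for large $n$. Pass to a subsequence such that for each critical point $c^0\in K(f_0)$, the points $c^{(n)}=\varphi_n(c^0)$ converge to a critical point $c$ of $f$. Every critical point in $K(f)$ arises in this way.

{\bf Step 1.} Fix $k$. For large $n$, the pieces of $g_n$ of depth at most $k+1$ are small perturbations of those of $f$. This identifies the atoms of $\cU_k(g_n)$ with those of $\cU_k(f)$, and preserves the matrix $M$. The itinerary of $c^{(n)}$ converges to that of $c$, symbol by symbol. It is also the itinerary of $c^0$ for the Markov partition $\varphi_n^{-1}(\cU_k(g_n))$. By Proposition~\ref{prop:finite}(2), it takes only finitely many values. Hence $c^{(n)}$ and $c$ have the same $\cU_k$-itinerary for all large $n$.

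{\bf Step 2.} By Step 1 and Proposition~\ref{prop:finite}(1), for each $k$ the $\cU_k$-itinerary of $c$ from time $n_*$ on is $p$-periodic or has only simple steps. If the first case holds for all $k$, then the component of $c$ is preperiodic. If the second holds for some $k$, then from time $n_*$ on the orbit avoids the critical pieces of depth $k+1$. So within some neighborhood of the critical components, the critical orbits of $f$ visit only finitely many components of $K(f)$.

Pass to a deeper representative. We may then assume that $f:U\to V$ is adapted and has the following property:
\begin{itemize}
\item[($**$)] if a point of a critical orbit lies in the same component of $U$ as a critical point, then the two points have the same $\cU_1$-itinerary.
\end{itemize}
By Step 1 for this representative, $g_n:U_{g_n}\to V$ has the same critical $\cU_1$-itineraries as $f$ for large $n$. So it also satisfies ($**$).

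{\bf Step 3.} Let $g$ be $f$ or one of these $g_n$. We claim that two points $x,x'$ of critical orbits with the same $\cU_1$-itinerary lie in the same piece of depth $j$, for every $j\ge1$.

This is clear for $j=1$; assume it for $j$. Let $Q$ be the piece of depth $1$ containing $x$ and $x'$, and let $P$ be the piece of depth $j$ containing their images. By ($**$) and the induction hypothesis, all critical values of $g|_Q$, if there are any, lie in $P$. So $Q\cap g^{-1}(P)$ is connected, which proves the claim.

Consequently, the itineraries determine which points of critical orbits share a component of the filled Julia set. So $g_n$ is adapted, and $V_{L(g_n)}=V_{L(f)}=:V_L$.

Next, $h_{g_n,g_m}|_{\C\setminus U_{g_n}}$ extends to a qc conjugacy
$$H_{n,m}:\C\setminus K(g_n)\to\C\setminus K(g_m).$$
Suppose that it has been extended to the complement of the pieces of depth $j$, and that it matches the pieces of depth $j$ which contain corresponding points of critical orbits. This holds for $j=1$. For each piece $Q$ of depth $1$, the critical values of $g_n|_Q$ lie in at most one piece of depth $j$. Those of the corresponding branch of $g_m$ lie in the matching piece. So the map lifts to $Q\setminus V_{g_n}^{j+1}$, through conformal maps or through coverings of annuli of equal degree, with the given values on $\partial Q$. The matching persists at depth $j+1$, because the sets $Q\cap g^{-1}(P)$ above are connected. Lifting does not change the dilatation.

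{\bf Step 4.} We finish with a pigeonhole argument, as in \cite[\S3]{LSW}. Each $\varphi_n$ maps $L(f_0)$ onto $L(g_n)$, so it gives a bijection from the components of $L(f_0)$ to those of $V_L$. Pass to a subsequence on which this bijection is constant, and put $\psi_n=\varphi_n\circ\varphi_1^{-1}$.

Extend $h_{g_1,g_n}$ from $V_L\setminus U_{L(g_1)}$, by lifting, to a qc conjugacy $G_n:V_L\setminus L(g_1)\to V_L\setminus L(g_n)$. Then $\theta_n=\psi_n^{-1}\circ G_n$ belongs to the group $\mathcal G$ of $g_1$. Restrict $n$ and $m$ to an infinite set on which $\omega(\theta_n)$ is constant. By Lemma~\ref{lem:glue}(1), the map
$$G_m\circ G_n^{-1}=\psi_m\circ(\theta_m\circ\theta_n^{-1})\circ\psi_n^{-1}$$
extends across $L(g_n)$ as a qc conjugacy with $\bar\partial=0$ a.e.\ there. Thus $H_{n,m}$ is compatible with $g_m$, and $g_m\in[g_n]$ by Proposition~\ref{prop:rigidity}(1). Since $[g_n]$ is closed in $\cN$, it contains $f$. So $g_n\in[f]$, and Lemma~\ref{lem:tame} applies.
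\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The criticality is upper semicontinuous, so closedness follows from Proposition~\ref{prop:closed}. Let $g\in\cH(f)$, and choose a marking at $g$. By the same proposition and Lemma~\ref{lem:tame}, no sequence in $\cH(f)\setminus[g]$ converges to $g$. So $\cH(f)$ coincides with $[g]$ near $g$, and Proposition~\ref{prop:plaque} completes the proof.
\end{proof}

\section{Hybrid classes with a mobile critical point}\label{sec:mobile}
In this section we prove the second part of Theorem~\ref{thm:main}. The main step is the following.

\begin{proposition}\label{prop:accumulate}
If $f\in\cQ_W$ has a mobile critical point, then there is a sequence in $\cH(f)$ which converges to $f$, but not tamely.
\end{proposition}

\subsection{Exchanging pieces}
Let $c$ be mobile and $K=K(f)$. Fix an adapted representative $f:U\to V$ with $\overline V\subset W$. In case (M2), take it so deep that $\cU_0$ refines the Markov partition $\cP$ given by that condition. For a component $x$ of $K$, let $Q_k(x)$ be the piece of depth $k$ containing it.

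\begin{lemma}\label{lem:exchange}
Let $S$ be a finite union of components of $K$ which contains $L$ and all critical components. There are a finite union $\Delta\Subset V\setminus S$ of Jordan disks with disjoint closures, and a diffeomorphism $\sigma$ compactly supported in $\Delta$, such that $F=\sigma\circ f:U\to V$ has the following properties.
\begin{enumerate}
\item $\bigcap_nF^{-n}(V)=K$, and $F$ is conjugate to $f$ near $K$ by a conformal map preserving $K$.
\item No homeomorphism $G$ of $\C$ which is the identity off $U$ satisfies $F\circ G=G\circ f$ on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step 1.} Let $Z$ be a finite set of components of $K$, arranged in pairs $\{z,z'\}$, with each pair in one component of $V$. We associate to it finite unions of smooth disks $V=\Omega_0\Supset\Omega_1\Supset\cdots$, such that each pair lies in one component of each $\Omega_i$.

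Given $\Omega_i$, link two components of $f^{-1}(\Omega_i)$ if they contain the two members of a pair. Each class of the resulting equivalence relation lies in one component of $\Omega_i$. Replace each class with more than one element by a disk which compactly contains it, obtained by joining its elements with thin bands and thickening. Choose these disks compactly contained in $\Omega_i$, with closures disjoint from each other and from the remaining components. Leave the remaining components unchanged. The result is $\Omega_{i+1}$. It satisfies $f^{-1}(\Omega_{i+1})\Subset f^{-1}(\Omega_i)\subset\Omega_{i+1}$, so the construction can continue.

{\bf Step 2.} We shall find integers $n>m\ge0$ and $j\ge0$, distinct components $x\ni f^n(c)$ and $x'$ of $K$ with the same image $y$, and a smooth disk $C\supset y$ with $\partial C\cap K=\emptyset$. Writing $Z_i$ for the set of components of $f^{-i}(x\cup x')$, $0\le i\le m$, we require:
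\begin{itemize}
\item[(a)] For $z\in Z_i$, the component $C_z$ of $f^{-i-1}(C)$ containing $z$ is mapped conformally onto $C$. The closures of all the $C_z$ are disjoint from each other and from $S$.
\item[(b)] Each $Z_i$ is arranged in pairs, and $f$ maps pairs of $Z_{i+1}$ to pairs of $Z_i$. Each pair of $Z=Z_m$ lies in one component of $V$.
\item[(c)] For $z\in Z$, the disk $C_z$ is a component of $f^{-1}(\Omega_j)$.
\end{itemize}

\emph{Case} (M1). Let the orbit of $c$ accumulate on the critical component $J$. Take $k\ge1$ with $Q_k(J)\cap S=J$. All critical values of $f|_{Q_k(J)}$ lie in $f(J)$. So for $i\ge k$, the preimage of $Q_{i-1}(f(J))$ in $Q_k(J)$ is $Q_i(J)$. Choose $n>0$ such that the component $x$ of $f^n(c)$ lies in $Q_k(J)\setminus J$. Then $y=f(x)\ne f(J)$.

Let $j\ge k$ be the least depth which separates $y$ from $f(J)$, and put $C=Q_j(y)$. The preimage of $C$ in $Q_j(J)$ consists of at least two conformal copies, all disjoint from $J$. One contains $x$. Let $x'$ be the preimage of $y$ in another, and put $m=0$. Since $x\cup x'\subset Q_j(J)$, we have $\Omega_i=V^i$ for $i\le j$. So (a)--(c) hold.

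\emph{Case} (M2). Choose partitions $\cP=\cP_0\preceq\cP_1\preceq\dots\preceq\cP_m=\cU_0$, each a single merge of the next. The component of $c$ wanders. So for large $n$, the component $y$ of $f^{n+1}(c)$ is not contained in $S\cup f(S)\cup\dots\cup f^{m+1}(S)$. Take such an $n>m$ for which step $n$ is multiple for $\cP$. The component $x$ of $f^n(c)$ is not critical, so its $\cP$-atom contains a second component $x'$ with image $y$.

The sets $Z_i$ are disjoint because $y$ wanders. None of their elements lies in $S$, so none is critical. Suppose that $Z_i$ is arranged in pairs, each inside an atom of $\cP_i$. Since $T\cP_{i+1}\preceq\cP_i$, each atom of $\cP_{i+1}$ contains equally many preimages of the two members of a pair. Matching them, we arrange $Z_{i+1}$ in pairs inside atoms of $\cP_{i+1}$. This gives (b). Choose $s$ so large that (a) holds for every disk $C$ with $y\subset C\subset Q_s(y)$.

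The two members of a pair of $Z$ have the same $\cP$-itinerary. By induction on $i$, all points of $K$ in one component of $\Omega_i$ have the same $\cP$-itinerary up to time $i$. On the other hand, for $z,w\in Z$ and $t\ge1$, the itineraries of $f^t(z)$ and $w$ differ. Otherwise $f^t(y)$ and $y$ would have the same itinerary, contrary to (M2).

Hence, for large $j$ and $1\le t\le m+s$, the component of $\Omega_{j+1-t}$ containing $f^t(z)$ contains no element of $Z$. It is therefore a component of $f^{-1}(\Omega_{j-t})$. Let $C$ be the component of $\Omega_{j-m}$ containing $y=f^{m+1}(z)$. The values $t>m$ show that $C\subset Q_s(y)$, so (a) holds. The values $t\le m$ give (c).

{\bf Step 3.} For $0\le i\le m$, let $s_i$ be the bijection of $\C$ which exchanges $C_z$ and $C_{z'}$, for each pair in $Z_i$, by the conformal map preserving $f^{i+1}$, and which is the identity elsewhere. It is an involution, preserves $U$ and $K$, and is conformal near $K$. On $U$ we have $f\circ s_0=f$ and $f\circ s_{i+1}=s_i\circ f$. With $\rho=s_m\circ\dots\circ s_0$, it follows that
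\begin{equation}\label{eq:rho}
\rho\circ f\circ\rho^{-1}=s_m\circ f\quad\text{on }U .
\end{equation}

Let $\Delta$ be the union of the components of $\Omega_{j+1}$ which contain a pair of $Z$. By (a) and (c), each of them meets $f^{-1}(\Omega_j)$ in exactly one set $C_z\cup C_{z'}$. So $\overline\Delta\cap S=\emptyset$. Choose a diffeomorphism $\sigma$, compactly supported in $\Delta$, which agrees with $s_m$ on these sets. Then $\sigma=s_m$ on $f^{-1}(\Omega_j)$, and $\sigma$ preserves this set as well as $\Omega_0,\dots,\Omega_j$.

For $i\le j$ we get $F^{-1}(\Omega_i)=f^{-1}(\Omega_i)\subset\Omega_{i+1}$. Hence $F^{-j-1}(V)\subset f^{-1}(\Omega_j)$, and $F=s_m\circ f$ on $F^{-j-2}(V)$. By (\ref{eq:rho}), an infinite $F$-orbit is the image under $\rho$ of an infinite $f$-orbit, so it lies in $K$. Since $F(K)\subset K$, this proves (1).

{\bf Step 4.} Suppose that $G$ is as in (2). We claim that $G=\id$ off $f^{-1}(\Omega_i)$ for $0\le i\le j$. This holds for $i=0$. If it holds for $i-1$, then $G=\id$ off $\Omega_i$. So $f\circ G=f$ on $U\setminus f^{-1}(\Omega_i)$. For each component $Q$ of $U$, the set $\overline Q\setminus f^{-1}(\Omega_i)$ is connected and free of critical points, and $G=\id$ on $\partial Q$. The claim for $i$ follows.

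In particular, $G(C_z)=C_z$ for $z\in Z$. Moreover, $G$ preserves $K$, the critical set and each component of $U$. As the representative is adapted, $G$ preserves the component $J_0$ of $c$. Let $t\ge1$ be the first time with $f^t(J_0)\subset\Delta$; it exists because $f^{n-m}(J_0)\in Z$. Say $f^t(J_0)\subset C_z$. Then $F^t(J_0)=\sigma(f^t(J_0))\subset C_{z'}$. But also $F^t(J_0)=G(f^t(J_0))\subset C_z$, a contradiction.
\end{proof}

\subsection{Convergence of the exchanged maps}
\begin{proof}[Proof of Proposition~\ref{prop:accumulate}]
For each $N\ge1$, apply Lemma~\ref{lem:exchange} to a set $S$ which contains the first $N$ iterates of all critical points. The map $F$ is holomorphic on $F^{-k}(V)$ for some $k$. So the $F$-invariant Beltrami coefficient which vanishes on $K$ and off $U$ has norm less than $1$. Let $\psi_N$ be the principal map with this coefficient. Then $g_N=\psi_N\circ F\circ\psi_N^{-1}$ is a GPL, hybrid conjugate to $f$.

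The dilatation of $\psi_N$ may grow with $N$, so we compare $g_N$ with $f$ by a different map. Put $\tau_0=\sigma^{-1}$. For $1\le i\le N$, the set $\Delta$ contains no critical value of $f^i$. So $\tau_0$ has a lift $\tau_i$ compactly supported in $f^{-i}(\Delta)\subset V^i$, and $f\circ\tau_i=\tau_{i-1}\circ f$. For $\tau=\tau_1\circ\dots\circ\tau_N$ we obtain
$$F\circ\tau=\tau_1\circ\dots\circ\tau_{N-1}\circ f=\tau\circ f\quad\text{on }U\setminus V^{N+1}.$$
Thus $\phi_N=\psi_N\circ\tau$ conjugates $f$ to $g_N$ on $U\setminus V^{N+1}$. It equals $\psi_N$ off $U$, so it is conformal on $\C\setminus\overline{V^{N+1}}$.

The map $F$ is a covering on each annulus of $U_L\setminus L$, and it equals $f$ near $L$. The points which never leave $U_L$ under $F$ form a connected subset of $K$ in each component of $U_L$. So they form exactly $L$. Hence the identity of $V_L\setminus U_L$ extends by lifting to a qc self-map $\theta$ of $V_L\setminus L$ with $F\circ\theta=\theta\circ f$. Extend $\theta$ by the identity to $\C$. By Lemma~\ref{lem:glue}, $\beta=\psi_N\circ\theta$ satisfies (\ref{eq:beta}). So $\phi_N\in\cT_{N+1}$, and $\phi_N\to\id$ on $\C\setminus K$ by Proposition~\ref{prop:rigidity}(2).

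For large $N$, the formula $\phi_N\circ f\circ\phi_N^{-1}$ extends $g_N$ to a fixed neighborhood of $\overline V$. By the maximum principle, $g_N\to f$ in $\cB_V$. So $g_N\in\cS$ for large $N$.

We claim that $g_N\notin[f]$ for large $N$. Otherwise, along a subsequence, the maps $\varphi_{f,g_N}\to\id$ are hybrid conjugacies. Apply Lemma~\ref{lem:near} with $k=1$ to $\varphi_{f,g_N}^{-1}\circ\phi_N$. It shows that $\phi_N|_{\C\setminus V^2}$ extends to a homeomorphism $G'$ of $\C$ conjugating $f$ to $g_N$ on $U$. Then $G=\psi_N^{-1}\circ G'$ contradicts Lemma~\ref{lem:exchange}(2).

Finally, Proposition~\ref{prop:plaque}(2) gives polynomials $e_N\to0$ in $\cB_W$ with $f+e_N\in[g_N]$. These maps lie in $\cH(f)\setminus[f]$ and converge to $f$. By Lemma~\ref{lem:tame}, the convergence is not tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Every member of $\cH(f)$ has a mobile critical point. So we may assume that $\mathcal O$ is a small neighborhood of $f$. By the proof of Theorem~\ref{thm:countable}, $X=\cH(f)\cap\mathcal O$ is a countable union of relatively closed sets $[g]\cap\mathcal O$. By Proposition~\ref{prop:accumulate} and Lemma~\ref{lem:tame}, every $g\in X$ is a limit of points of $X\setminus[g]$. So each of these sets is nowhere dense in $X$. If $X$ were closed in $\mathcal O$, it would be completely metrizable, contrary to Baire's theorem.
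\end{proof}

\subsection{Examples}\label{subsec:examples}
\begin{proof}[Proof of Corollary~\ref{cor:main}]
A critical point in a preperiodic component is not mobile. A recurrent one in a wandering component satisfies (M1).

For the last assertion, note that $\nu_a$ is constant for every $a\in\cU_1$, since $V$ is connected. So every partition coarser than $\cU_1$ is Markov. Choose $a\in\cU_1$ such that the set of times at which the critical orbit visits $a$ is not eventually periodic. Then the orbit visits both $a$ and $b=K(f)\setminus a$ infinitely often. As $U$ is disconnected and contains a critical point, $\nu_a+\nu_b\ge3$. So every step from one of these two atoms is multiple, and (M2) holds for $\{a,b\}$.
\end{proof}

For a concrete class which is not closed, let $V$ be a round disk containing three small disjoint round disks $U_0,U_1,U_2$. Map $U_1$ and $U_2$ affinely onto $V$. Map $U_0$ onto $V$ with degree two, so that the critical value is a non-preperiodic point of the Cantor repeller of the two affine branches. The critical point is not recurrent, and Corollary~\ref{cor:main} shows that the class is nowhere locally closed.

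A wandering critical component alone does not force this behavior. Let $V$ have three components $V_0,V_1,V_2$. Let $V_1$ contain one conformal preimage of each of $V_1$ and $V_2$, and let $V_2$ contain one conformal preimage of $V_1$. These branches have a Cantor repeller. Let $V_0$ contain one disk mapped onto $V_1$ with degree two, and let the critical value be a non-preperiodic point of the repeller. The columns of the matrix of $\cU_0$ are $(0,0,0)$, $(2,1,1)$ and $(0,1,0)$. They are distinct, so $\cP_{\min}=\cU_0$. Hence all steps after the first are simple for every Markov partition. The critical orbit never returns to $V_0$, so the critical point is not mobile. By Theorem~\ref{thm:main}, this hybrid class is an embedded hypersurface, closed among the maps of criticality at most one.

\end{document}
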